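\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}

\title{A Short Proof of the Equality Case in the\\
Energy--Independence Number Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, energy $\E(G)$ and independence number
$\alpha(G)$. Kumar and Pragada proved that
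\[
   \E(G)\ge 2\bigl(n-\alpha(G)\bigr),
\]
and Mojallal found the graphs for which equality holds. We give a short,
self-contained proof of Mojallal's theorem. In a connected equality graph, the
positive and negative spectral parts of the adjacency matrix define two
partitions of the vertex set. The product of the two parts is zero, and this
identity gives the sizes of all intersections of classes, which determine the
graph. No matching theory, linear programming or computation of spectra is
needed.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A graph $G$ has vertex set $V(G)$, edge
set $E(G)$, order $n$, independence number $\alpha(G)$ and vertex-cover number
$\tau(G)=n-\alpha(G)$. The set of neighbors of a vertex $v$ is $N(v)$. A
complete multipartite graph is \emph{balanced} if its parts have a common size.
The \emph{energy} of $G$, a notion due to Gutman \cite{Gutman}, is
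\[
   \E(G):=|\lambda_1|+\cdots+|\lambda_n|,
\]
where $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of the adjacency matrix
$A(G)$.

In the 1980s, Fajtlowicz's program Graffiti led to the conjecture that every
graph satisfies
\begin{equation}\label{eq:main}
   \E(G)\ge 2\bigl(n-\alpha(G)\bigr)=2\tau(G);
\end{equation}
see \cite[Table~6]{AH}. Wang and Ma \cite{WM} obtained this bound up to a term
counting odd cycles. Abiad, Coutinho, Juliano, and Reijnders \cite{ACJR} proved
several relaxations by semidefinite programming. Kumar and Pragada \cite{KP}
settled the conjecture in 2026, by an induction that deletes the neighborhood
of a vertex.

Two treatments of the equality case followed. Mojallal \cite{Moj} gave the
characterization stated below. That proof models an equality graph by a
weighted bipartite graph, and then uses the integrality of the bipartite
matching polytope and linear-programming duality. Samanta, Deepshikha, and Das
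\cite{SDD} extended the inequality and its equality case to signed graphs. They
place the vertices on a grid, study the independence number through weighted
rook placements, and deduce Mojallal's theorem from their classification of the
extremal signed graphs. Our aim is a direct proof that needs neither
optimization problem.

The characterization involves the following family from \cite{Moj}.

\begin{definition}\label{def:H}
Let $r\ge2$, $a\ge1$ and $b\ge0$ be integers. Take disjoint sets
$X_1,\ldots,X_r$ of size $a$ and $Y_1,\ldots,Y_r$ of size $b$. The graph
$H_r(a,b)$ on their union has as its edges
\begin{enumerate}[label=\textup{(\roman*)}]
\item all pairs between $X_i$ and $X_j$, and between $Y_i$ and $Y_j$, for
      $i\ne j$;
\item all pairs between $X_i$ and $Y_i$, for each $i$.
\end{enumerate}
\end{definition}

\begin{remark}
We allow $b=0$ so that both extremal families can be handled at once:
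$H_r(a,0)$ is the balanced complete $r$-partite graph with parts of size $a$.
\end{remark}

\begin{theorem}[Equality characterization \cite{Moj}]\label{thm:main}
A graph $G$ of order $n$ has energy $2\bigl(n-\alpha(G)\bigr)$ if and only if
each of its connected components is
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a single vertex,
\item a balanced complete multipartite graph with two or more parts, or
\item a graph $H_r(a,b)$ with $r\ge3$ and $a,b\ge1$.
\end{enumerate}
\end{theorem}

The proof works with the positive and negative spectral parts $P$ and $Q$ of
$A(G)$. Equality in \eqref{eq:main} fixes their entries on the diagonal and
leaves two possibilities on each edge. We apply one odd function to the entries
of $P$ and of $Q$, and obtain the same matrix twice. By connectedness this
matrix has rank one, and it follows that, up to signs, $P$ and $Q$ are shifted
matrices of two partitions. The equation $PQ=0$ then reads
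\[
   |C\cap Z|=\frac{\alpha(G)}{n}\bigl(|C|+|Z|-\alpha(G)\bigr)
\]
for every class $C$ of the first partition and every class $Z$ of the second.
The graph can be read off from this formula. In particular, the classification
never constructs an independent set.

Several ingredients are due to others, and we prove them again for
completeness. The deletion argument is that of Kumar and Pragada \cite{KP}, and
the two edge types are due to Mojallal \cite{Moj}. The description of extremal
graphs as switched differences of two partition matrices appears in \cite{SDD},
as does the shift by $J/r$ used in Section~\ref{sec:families}. The
simplification lies in the proofs of Lemma~\ref{lem:partitions} and
Proposition~\ref{prop:identify}, which replace Sections~4--6 of \cite{Moj}. Our
comparison with \cite{SDD} rests on its outline and preparatory lemmas, not on
the details of its converse argument, and we claim no priority for any step
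shared with that argument.

Section~\ref{sec:prelim} fixes the matrix notation. Section~\ref{sec:edges}
proves \eqref{eq:main} and derives the two edge types.
Section~\ref{sec:partitions} constructs the partitions, and
Section~\ref{sec:identify} uses them to identify the connected equality graphs.
Section~\ref{sec:families} checks that the listed graphs are extremal, and
Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

This section contains all the linear algebra that we use. We write $J$ and
$\one$ for the all-ones matrix and vector, $M[U]$ for the principal submatrix
of $M$ on $U$, and $M\succeq0$ when $M$ is symmetric and positive semidefinite.
The \emph{matrix of a partition} has $(u,v)$ entry $1$ if $u$ and $v$ lie in
the same class, and $0$ otherwise. Classes are always nonempty.

Viewing $M\succeq0$ as a Gram matrix gives two standard facts.
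\begin{enumerate}[label=\textup{(F\arabic*)}]
\item We have $|M_{uv}|\le\sqrt{M_{uu}M_{vv}}$. If $M_{uu}=M_{vv}=M_{uv}$, then
      rows $u$ and $v$ are equal. If $M_{uu}=M_{vv}=-M_{uv}$, then they are
      opposite.
\item If $M$ has unit diagonal and entries in $\{0,1\}$, then it is the matrix
      of a partition, since any two of its Gram vectors are equal or orthogonal.
\end{enumerate}

\begin{lemma}[Trace bound; see \cite{ACJR}]\label{lem:trace}
If $A(G)=M-M'$ with $M,M'\succeq0$, then $\E(G)\le2\tr M$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be an orthonormal eigenbasis of $A(G)$. Then
$|\lambda_i|\le x_i^\T Mx_i+x_i^\T M'x_i$. Summing gives
$\E(G)\le\tr M+\tr M'$, and the two traces are equal because $\tr A(G)=0$.
\end{proof}

Separating the positive and negative eigenvalues of $A=A(G)$ gives
\[
   A=P-Q,\qquad P,Q\succeq0,\qquad PQ=0 .
\]
Thus $P_{uv}-Q_{uv}=1$ if $uv$ is an edge, and $P_{uv}=Q_{uv}$ for all other
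pairs, including $u=v$. Put
\[
   h_v:=P_{vv}=Q_{vv},\qquad\text{so that}\qquad \sum_v h_v=\tfrac12\E(G).
\]
Finally, define the \emph{excess} of $G$ by
\[
   \eps(G):=\tfrac12\E(G)-\tau(G).
\]
The excess is additive over components and vanishes on edgeless graphs. We call
$G$ an \emph{equality graph} if $\eps(G)=0$.

\section{Rigidity along the edges}\label{sec:edges}

We begin with the argument of \cite{KP}, arranged so that its error terms
remain visible.

\begin{lemma}[Neighborhood deletion]\label{lem:deletion}
Suppose that $G$ has no isolated vertex. Then every $h_v$ is positive, and the
numbers
\[
   F_{uv}:=(h_u+h_v)\Bigl(1-\frac{P_{uv}Q_{uv}}{h_uh_v}\Bigr)-2
   \qquad(uv\in E(G))
\]
have the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_{uv}\ge0$, and if $F_{uv}=0$, then $h_u=h_v$ and either $P_{uv}=h_u$
      or $Q_{uv}=-h_u$;
\item $\displaystyle
      \sum_{v\in V(G)}\eps\bigl(G-N(v)\bigr)+\sum_{uv\in E(G)}F_{uv}
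      \le n\,\eps(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $uv$, write $p=P_{uv}$, $q=Q_{uv}$ and $g=\sqrt{h_uh_v}$. We have
$p-q=1$, and $|p|,|q|\le g$ by (F1). Hence $g>0$, and so all $h_v$ are
positive. Moreover,
\[
   h_u+h_v\ge2g
   \qquad\text{and}\qquad
   1-\frac{pq}{g^2}=\frac1g+\frac{(g-p)(g+q)}{g^2}\ge\frac1g .
\]
Multiplying these inequalities gives $F_{uv}\ge0$. If $F_{uv}=0$, both are
tight, so $h_u=h_v=g$ and $(g-p)(g+q)=0$. This proves (i).

Now fix $v$ and put $U=V(G)\setminus N(v)$; note that $v\in U$. The $v$-th
columns of $P$ and $Q$ have the same restriction $x$ to $U$. The matrices
\[
   P[U]-\frac{xx^\T}{h_v}
   \qquad\text{and}\qquad
   Q[U]-\frac{xx^\T}{h_v}
\]
are positive semidefinite, since each arises by projecting Gram vectors
orthogonally to the Gram vector of $v$. Their difference is $A(G-N(v))$. Also,
$(PQ)_{vv}=0$ says that $\|x\|^2=-\sum_{u\in N(v)}P_{uv}Q_{uv}$. By
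Lemma~\ref{lem:trace},
\[
   \tfrac12\E\bigl(G-N(v)\bigr)
   \le\sum_{u\in U}h_u-\frac{\|x\|^2}{h_v}
   =\tfrac12\E(G)-\sum_{u\in N(v)}\Bigl(h_u-\frac{P_{uv}Q_{uv}}{h_v}\Bigr).
\]
Since $\tau(G-N(v))\ge\tau(G)-|N(v)|$, it follows that
\[
   \eps\bigl(G-N(v)\bigr)
   +\sum_{u\in N(v)}\Bigl(h_u-\frac{P_{uv}Q_{uv}}{h_v}-1\Bigr)\le\eps(G).
\]
Sum over $v$. The two terms belonging to an edge $uv$ add up to $F_{uv}$, which
gives (ii).
\end{proof}

\begin{corollary}[Kumar--Pragada]\label{cor:KP}
Every graph $G$ satisfies $\eps(G)\ge0$.
\end{corollary}

\begin{proof}
Use induction on $n$. Isolated vertices do not affect the excess, so we may
assume that there are none. Each $G-N(v)$ then has fewer vertices than $G$, and
all terms on the left of Lemma~\ref{lem:deletion}(ii) are nonnegative.
\end{proof}

From here to the end of Section~\ref{sec:identify}, $G$ is a connected equality
graph with $n\ge2$, and
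\[
   \alpha:=\alpha(G),\qquad e:=\frac{\alpha}{n},\qquad d:=1-e .
\]

\begin{corollary}[Edge types \cite{Moj}]\label{cor:types}
All diagonal entries of $P$ and $Q$ equal $d$, and $0<e\le\frac12$. Each edge
$uv$ satisfies at least one of the following:
\begin{enumerate}
\item[\textup{(P)}] $(P_{uv},Q_{uv})=(d,-e)$, and rows $u$ and $v$ of $P$ are
      equal;
\item[\textup{(Q)}] $(P_{uv},Q_{uv})=(e,-d)$, and rows $u$ and $v$ of $Q$ are
      opposite.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:deletion} and Corollary~\ref{cor:KP}, every $F_{uv}$
vanishes. As $G$ is connected, $h_v$ is constant, and $\sum_vh_v=n-\alpha$
shows that the constant is $d$. On each edge, $P_{uv}=d$ or $Q_{uv}=-d$, and
$P_{uv}-Q_{uv}=1$ gives the other entry. Now (F1) yields the statements about
rows, and also $e\le d$.
\end{proof}

\section{Two partitions of the vertex set}\label{sec:partitions}

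The next lemma passes from the entries of $P$ and $Q$ on edges to all their
entries.

\begin{lemma}[Partition form]\label{lem:partitions}
There are a diagonal matrix $S$ with diagonal entries $s_v\in\{1,-1\}$ and two
partitions of $V(G)$, with matrices $K$ and $L$, such that
\begin{equation}\label{eq:form}
   SPS=K-eJ,\qquad SQS=L-eJ .
\end{equation}
If $e=\frac12$, we may take $K=J$.
\end{lemma}

\begin{proof}
Put $D=\{d,-e\}$. It suffices to choose the signs so that all entries of $SPS$
and $SQS$ lie in $D$. Indeed, $K:=SPS+eJ$ and $L:=SQS+eJ$ are then positive
semidefinite $0/1$ matrices with unit diagonal, and (F2) applies.

If $e=\frac12$, then every edge satisfies (P), so all rows of $P$ are equal.
Hence $P=\frac12J$ and $Q=\frac12J-A$. The choice $S=I$ works and gives $K=J$.

Suppose that $e<\frac12$. The sets $D$ and $-D$ are then disjoint, so we can
define an odd function $f$ by
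\[
   f(t)=\begin{cases}
      1,&t\in D,\\
      -1,&t\in-D,\\
      0,&\text{otherwise}.
   \end{cases}
\]
For all $u$ and $v$ we have $f(P_{uv})=f(Q_{uv})$. On an edge, the two
arguments both lie in $D$ or both lie in $-D$, by Corollary~\ref{cor:types}.
For any other pair they are equal. Call the common value $W_{uv}$.

Across an edge of type (P), the rows of $P$ are equal, and hence so are those
of $W$. Across an edge of type (Q), the rows of $Q$ are opposite, and hence so
are those of $W$. Fix a vertex $o$. By connectedness there are signs $s_u$ with
$W_{uv}=s_uW_{ov}$ for all $u$ and $v$. Since $W_{vv}=f(d)=1$, taking $u=v$
gives $W_{ov}=s_v$. Thus $W_{uv}=s_us_v$, and therefore
\[
   f(s_us_vP_{uv})=f(s_us_vQ_{uv})=s_us_vW_{uv}=1 .
\]
So all entries of $SPS$ and $SQS$ lie in $D$.
\end{proof}

\section{Identification of the connected equality graphs}\label{sec:identify}

We now substitute \eqref{eq:form} into $A=P-Q$ and $PQ=0$. The first equation
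describes adjacency, and the second gives the sizes of the classes.

\begin{proposition}\label{prop:identify}
The graph $G$ is either balanced complete multipartite with at least two parts,
or isomorphic to $H_r(a,b)$ with $r\ge3$ and $a,b\ge1$.
\end{proposition}

\begin{proof}
Let $C_1,\ldots,C_k$ be the classes of $K$, and let $Z_1,\ldots,Z_r$ be those
of $L$. By \eqref{eq:form},
\begin{equation}\label{eq:adjacency}
   s_us_vA_{uv}=K_{uv}-L_{uv}.
\end{equation}
So two vertices are adjacent if and only if they share a class in exactly one
of the partitions. Moreover, if they lie in the same $Z_j$ but in different
classes $C_i$, then their signs are opposite. There are only two signs, so
\emph{each $Z_j$ meets at most two of the $C_i$}.

Next, $(K-eJ)(L-eJ)=SPQS=0$. For $u\in C_i$ and $v\in Z_j$, the $(u,v)$ entry
of this product is $|C_i\cap Z_j|-e|C_i|-e|Z_j|+e^2n$. As $en=\alpha$, we
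obtain
\begin{equation}\label{eq:count}
   |C_i\cap Z_j|=e\bigl(|C_i|+|Z_j|-\alpha\bigr)
   \qquad\text{for all }i,j.
\end{equation}
Since $L-eJ=SQS\succeq0$,
\[
   0\le\one^\T(L-eJ)\one=\sum_j|Z_j|^2-\alpha n
   =\sum_j|Z_j|\bigl(|Z_j|-\alpha\bigr).
\]
Hence some $Z_j$ has at least $\alpha$ vertices. By \eqref{eq:count}, this
class meets every $C_i$, and so $k\le2$. Recalling that $k=1$ when $e=\frac12$,
we have $ke<1$ in all cases.

Summing \eqref{eq:count} over $i$ gives
\[
   |Z_j|-\alpha=ke\bigl(|Z_j|-\alpha\bigr),
\]
so $|Z_j|=\alpha$ for every $j$. Thus $r=n/\alpha=1/e>k$, and \eqref{eq:count}
becomes
\[
   |C_i\cap Z_j|=|C_i|/r .
\]
We finish by applying the adjacency rule \eqref{eq:adjacency}. If $k=1$, then
$G$ is complete multipartite with $r\ge2$ parts $Z_j$, all of size $\alpha$. If
$k=2$, then $r\ge3$, and the sets $X_j=C_1\cap Z_j$ and $Y_j=C_2\cap Z_j$
exhibit $G$ as $H_r\bigl(|C_1|/r,\,|C_2|/r\bigr)$.
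\end{proof}

\section{Energy of the extremal families}\label{sec:families}

For the converse, we read \eqref{eq:form} backwards and apply the trace bound.

\begin{lemma}\label{lem:families}
For $r\ge2$, $a\ge1$ and $b\ge0$, the graph $G=H_r(a,b)$ is an equality graph.
\end{lemma}

\begin{proof}
Let $X=\bigcup_jX_j$ and $Y=\bigcup_jY_j$. Let $S$ be the diagonal matrix with
entries $1$ on $X$ and $-1$ on $Y$. Let $K$ be the matrix of the partition into
$X$ and (if it is nonempty) $Y$, and let $L$ be the matrix of the partition
into the sets $X_j\cup Y_j$. Definition~\ref{def:H} says that
\[
   A(G)=S(K-L)S=S\bigl(K-\tfrac1rJ\bigr)S-S\bigl(L-\tfrac1rJ\bigr)S .
\]
If $M$ is the matrix of a partition with at most $r$ classes $C$, then by
Cauchy--Schwarz
\[
   x^\T Mx=\sum_C\Bigl(\sum_{v\in C}x_v\Bigr)^2
   \ge\frac1r\Bigl(\sum_vx_v\Bigr)^2
\]
for every $x$, that is, $M-\frac1rJ\succeq0$. This applies to both $K$ and $L$,
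so Lemma~\ref{lem:trace} gives $\E(G)\le2(n-n/r)$. An independent set meets at
most one $X_i$ and at most one $Y_j$, so $\alpha(G)\le a+b=n/r$. Hence
$\eps(G)\le0$, and Corollary~\ref{cor:KP} gives $\eps(G)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The excess is additive over components and, by Corollary~\ref{cor:KP},
nonnegative. So $G$ is an equality graph if and only if all its components are.
By Proposition~\ref{prop:identify}, a connected equality graph with more than
one vertex is of type (2) or (3). Conversely, a single vertex has excess zero,
and Lemma~\ref{lem:families} covers type (2) with $b=0$ and type (3) with
$b\ge1$.
\end{proof}

\end{document}
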